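# Turbulence and Equilibrium Statistics with Coupled Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gotoh and Kraichnan observed that equilibrium statistics built on the kinetic energy are even in the velocity and therefore carry no energy cascade. That argument fails once triad couplings enter the effective energy, since a quartic energy can reproduce the spectrum and every triad transfer exactly. The present paper replaces the parity argument by a dynamical one. The system is the truncated Navier-Stokes equation with homogeneous white-in-time forcing, at any viscosity and cutoff. It is proved that the stationary density is a function of a polynomial energy, of whatever degree, only if it is a Gaussian absolute equilibrium. The same holds for finite mixtures of products of Tsallis weights. With large-scale forcing, the exclusion extends to energies that are polynomial in the forced modes alone and have any continuously differentiable dependence on the other modes. Finally, a finite set of linear observables can have a Tsallis law with polynomial energy only if that law is Gaussian. This last result survives removal of the cutoff.

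PACS: 47.27.Gs; 05.10.Gg; 05.20.-y

Keywords: turbulence; Tsallis statistics; effective energy; Fokker-Planck equation

## 1. Introduction

Attempts to write the statistics of turbulence in the form of a Gibbs ensemble have a long history. Each failure has suggested a more flexible weight function or a more elaborate energy.

Navier-Stokes (NS) turbulence is driven at large scales and damped at small ones. The energy that passes between them is carried by triple correlations of the mode amplitudes. Gotoh and Kraichnan [1] examined applications of Tsallis statistics [2] to this system. They pointed out that every ensemble based on the kinetic energy is unchanged by reversal of the amplitudes, so that its triple correlations vanish. Giving each mode its own effective energy does not supply the missing correlations between modes.

The evident remedy is to put triad and higher couplings into the energy. We show that no polynomial family of couplings gives a stationary cascade, whatever weight function is used. No scaling hypothesis or expansion in Reynolds number is involved.

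## 2. Weights and Effective Energies

With the inverse temperature absorbed into the effective energy $H$, the Tsallis weight is

$$T_q(H)=[1+(q-1)H]^{-1/(q-1)},\qquad T_1(H)=e^{-H}. \tag{1}$$

It is taken to be zero where the bracket is not positive. Beck and coworkers [3] obtained skewed probability density functions (PDFs) of velocity differences by adding odd terms to $H$, and they let $q$ vary with scale. Beck and Cohen [4] averaged the Boltzmann weight over temperature, and related weights continue to be fitted to turbulence data [5]. To cover all such choices we admit an arbitrary function $F(H)$. We also consider products and functions of several energies.

Earlier arguments do not decide whether these ensembles can be stationary. Parity disposes of even ensembles, including those with random phases [6], but of no others. Edwards [7] expanded the stationary PDF about a Gaussian. Alexakis and Brachet [8] found by asymptotic expansion that it approaches absolute equilibrium in a limit of weak damping at fixed cutoff. Liang [9] classified the reversible stationary states of two-dimensional flow, whereas we assume no reversibility.

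The closest work in method is that of Lee and Trutnau [10]. They compare polynomial degrees to show that certain model diffusions have no invariant density that is the exponential of a polynomial. Here the noise may miss nearly every mode, the weight is arbitrary, and in Sec. 7 the energy need not be a polynomial.

## 3. The Forced Navier-Stokes System

Let $y$ be a real solenoidal velocity field in a cyclic cube of side $2\pi$, with wavenumbers $0<k\le k_{\max}$. The scalar product is the space average, so the kinetic energy is $|y|^2/2$. The equation of motion is

$$dy=b(y)\,dt+\sqrt{2D}\,dW,\qquad b(y)=B(y)-Ay. \tag{2}$$

Here $B$ is the projected advection term, which is quadratic and obeys $y\cdot B(y)=0$. The operator $A$ multiplies each mode by $\nu k^2$, with $\nu>0$, and $W$ is a standard Wiener process. The matrix $D\ne0$ is symmetric and nonnegative, and it commutes with spatial translations. Its range, the forced subspace, therefore has dimension at least two.

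The phase space $V$ is the smallest subspace that contains the forced subspace and is mapped into itself by $B$. For sufficiently rich forcing it comprises all retained modes [11]. In every case it is translation invariant, and so is the sum of its parts at the pairs $\pm\mathbf k$. Hence $AV\subset V$, and a flow started from rest stays in $V$. Similarly, $A$ commutes with $D$.

No nonzero vector of $V$ is fixed by all translations. The phase-space divergence $\nabla\cdot B$ is an invariant linear function, so it vanishes. Put $c=\operatorname{tr}_V A>0$ and $L=D\!:\!\nabla^2+b\cdot\nabla$. A stationary PDF obeys

$$L^*P\equiv D\!:\!\nabla^2P-b\cdot\nabla P+cP=0. \tag{3}$$

There is exactly one stationary distribution. It is translation invariant, has zero mean, and has a smooth density with

$$0<P(y)\le Ce^{-\lambda|y|^2} \tag{4}$$

for some $C,\lambda>0$. In terms of $\Phi=-\ln P$, (3) reads

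$$\nabla\Phi\cdot D\nabla\Phi-D\!:\!\nabla^2\Phi+b\cdot\nabla\Phi+c=0. \tag{5}$$

We say that the state is an *absolute equilibrium* if $D$ is invertible on $V$ and

$$B(y)\cdot D^{-1}Ay\equiv0,\qquad P\propto\exp\left(-\tfrac12\,y\cdot D^{-1}Ay\right). \tag{6}$$

Substitution in (5) shows that the first relation implies the second. Thermal forcing, $D\propto A$, is an example. In such a state each mode dissipates exactly the energy that the force gives it.

We call the forcing *large-scale* if $V$ contains a unit mode $e$, with wavevectors $\pm\mathbf k_0$, such that no integer multiple of $\mathbf k_0$ is forced. It suffices that advection excite one mode above the forced band. If all modes in the band $1\le k\le\sqrt6$ discussed in [1] are forced, then $(1,0,0)$ and $(2,1,0)$, polarized along the second and third axes, generate $\mathbf k_0=(3,1,0)$. With large-scale forcing a cascade is present, because transfer must balance the viscous loss of $e$.

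Sec. 4 verifies the stated properties of $P$. Secs. 5–7 treat ensembles for the whole flow, and Sec. 8 treats PDFs of selected variables.

## 4. Properties of the Stationary PDF

The facts in this section are essentially known. Uniqueness and positivity are treated in [11], and the Gaussian bound in [12]. The control argument follows [13]. We give short proofs that apply to $V$ without further assumptions.

A stationary distribution exists by time averaging, since the mean energy stays bounded. The double commutator of $b$ with constant fields $v,v'$ is the constant field $2B(v,v')$, where $B(v,v')$ is the symmetric bilinear form of $B$. Repeated commutators starting from the forced subspace therefore span $V$. By Hörmander's theorem [14], every weak solution of (3) is smooth.

Next consider $dy/dt=f(y)+v(t)$, where $f$ is $B$ or $-b$ and $v$ is a piecewise constant control in the forced subspace. Call $y'$ accessible from $y$ if it is a limit of endpoints of controlled paths from $y$. This relation is transitive, by continuous dependence on initial data. Let $\mathcal C$ be the set of $w\in V$ such that $y+tw$ is accessible from $y$ for all $y$ and all $t\ge0$.

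The set $\mathcal C$ is a convex cone invariant under spatial translations. Brief strong controls show that it contains the forced subspace. The translates of $w$ over a sufficiently fine finite grid sum to zero, so $w\in\mathcal C$ implies $-w\in\mathcal C$. Thus $\mathcal C$ is a subspace.

Given $w\in\mathcal C$, add $\sigma w$ to $y$, let the system run freely for time $t/\sigma^2$, and subtract $\sigma w$. As $\sigma\to\infty$ the result tends to $y\pm tB(w)$. Hence $B(w)\in\mathcal C$, and so $\mathcal C=V$. Every state is accessible from every other.

Let $u\ge0$ solve (3), and let $Y_t$ obey (2) with drift $-b$. Since $D\!:\!\nabla^2u-b\cdot\nabla u=-cu\le0$, the process $u(Y_t)$ is a nonnegative supermartingale. If $u(Y_0)=0$, it stays zero. The paths of $Y_t$ approach any controlled path with positive probability, so $u\equiv0$. A nonnegative solution is therefore either zero or strictly positive.

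Now let $u$ be smooth and integrable, with $L^*u\ge0$ wherever $u>0$. For smooth convex approximations $\eta$ to the positive part that vanish on the negative axis,

$$L^*\eta(u)=\eta'L^*u+\eta''\,\nabla u\cdot D\nabla u+c(\eta-u\eta').$$

The last term tends to zero, so $L^*u_+$ is a nonnegative measure. Test it against a smooth cutoff $\omega(|y|/R)$ that equals one for $|y|\le R$. Because $y\cdot B=0$, the function $L\omega$ is bounded uniformly in $R$, and it vanishes for $|y|<R$. Letting $R\to\infty$ shows that the measure has zero mass. Thus $u_+$ solves (3), and either $u\le0$ everywhere or $u>0$ everywhere.

Applied to the difference of two stationary PDFs, this gives uniqueness. Translation invariance and zero mean follow. For small $\lambda$,

$$e^{\lambda|y|^2}L^*e^{-\lambda|y|^2}=4\lambda^2y\cdot Dy-2\lambda y\cdot Ay-2\lambda\operatorname{tr}D+c$$

is negative outside a ball. Choose $C$ so that $u=P-Ce^{-\lambda|y|^2}$ is negative on that ball. Then $u\le0$ everywhere, which completes (4).

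## 5. Polynomial Effective Energies

Polynomial energies can carry a cascade at one instant. To see this, minimize $\int\exp(-|y|^4-h)\,dy$ over polynomials $h$ of degree at most three that have zero mean under $P$. Each nonzero such $h$ is negative on an open set. The integral is therefore a convex function that diverges along every ray, and it has a minimum.

At the minimum, the ensemble proportional to $\exp(-|y|^4-h)$ has the same moments as $P$ through third order. Its spectrum and all its triad transfers are exact. An extension of [1] to coupled modes must therefore use the dynamics.

**Result I.** *Suppose that the stationary PDF has one of the following forms.*

*(a) $P=F(H)$, where $H$ is a real polynomial and $F$ is any function.*

*(b) $P$ is a finite sum, with positive coefficients, of finite products $\prod_jT_{q_j}(H_j)$ of everywhere positive factors. The real indices $q_j$ and the polynomials $H_j$ are arbitrary.*

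*Then the state is the absolute equilibrium (6), and all its triple correlations vanish.*

For a single product, positivity of the factors is automatic by (4). The demonstration rests on a count of degrees and on an alternative for $F$.

The degree of a rational function is that of its numerator less that of its denominator. We first show that (6) follows whenever

$$\nabla\Phi=\nabla Q+r, \tag{7}$$

with $Q$ a polynomial and $r$ a rational field of degree at most $-1$.

Let $Q$ have degree $m$ and leading form $Q_m$. Along almost every ray, $\Phi(Ry)=Q(Ry)+O(\ln R)$. By (4), $m$ is even and at least two, and $Q_2\ge\lambda|y|^2$ if $m=2$.

The first term of (5) is a sum of squares of real rational functions, so its degree is twice that of $D\nabla\Phi$. The other terms have degree at most $m+1$, which is odd. The first term therefore has degree at most $m$, and

$$B\cdot\nabla Q_m=0,\qquad \deg(D\nabla\Phi)\le m/2. \tag{8}$$

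If $m>2$, then $m/2<m-1$ and so $D\nabla Q_m=0$. The subspace of vectors $v$ with $v\cdot\nabla Q_m\equiv0$ then contains the forced subspace. Differentiating the first relation of (8) twice along such a $v$ gives $B(v)\cdot\nabla Q_m\equiv0$. This subspace is thus closed under $B$ and equals $V$, which would make $Q_m$ constant.

Hence $m=2$. Translation invariance of $P$ passes to $Q$ and removes its linear term, so $Q=\frac12y\cdot My+\text{const}$ with $M>0$. The terms of degree two in (5) give

$$2MDM=AM+MA.$$

This is the Lyapunov equation $AM^{-1}+M^{-1}A=2D$, whose only solution is $M^{-1}=A^{-1}D$. Together with (8), it yields (6).

Form (b) reduces to (7). Each term of the sum has a rational logarithmic gradient, so $L^*$ multiplies it by a rational function. Group together the terms whose ratios are rational. The sums of different groups are linearly independent over the rational functions, as one sees by differentiating a shortest relation. Each group sum therefore solves (3), and by uniqueness it is proportional to $P$. Such a sum is $e^{-Q}$ times a product of powers of polynomials, which gives (7).

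For form (a), note that $P$ is a positive constant on each level set of $H$. By (4) these sets are bounded. For each $t$, the function $H-t$ then has a single sign outside a large ball. Since $H$ is unbounded, we may change its sign if necessary and assume

$$H(y)\to+\infty\qquad(|y|\to\infty). \tag{9}$$

On the dense set where $\nabla H\ne0$, smoothness of $P$ makes $F$ smooth near the value of $H$. With $\psi=-F'/F$ evaluated at $H$, (5) becomes

$$(\psi^2-\psi')\Gamma-\psi\Lambda+c=0,\qquad \Gamma=\nabla H\cdot D\nabla H,\quad \Lambda=D\!:\!\nabla^2H-b\cdot\nabla H. \tag{10}$$

We shall use the theorem of Gordan and E. Noether [15]. A field of real rational functions that has transcendence degree one over $\mathbb R$ and contains a nonconstant polynomial equals $\mathbb R(G)$ for some polynomial $G$. By Bézout's identity, the polynomials in that field are polynomials in $G$. The theorem applies to the field generated by a nonconstant polynomial and a rational function whose gradients are everywhere parallel.

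Equations (9) and (10) leave two possibilities.

- *Rational case:* $\psi(H)$ is a rational function of $y$.
- *Radial case:* $D$ is invertible and $H=g(\rho)$, where $g$ is a polynomial and $\rho=(y-y_0)\cdot D^{-1}(y-y_0)$.

To prove this, apply to (10) a derivative $X=(\partial_iH)\partial_j-(\partial_jH)\partial_i$, which annihilates functions of $H$. Elimination of $\psi^2-\psi'$ gives

$$\psi\,(\Lambda\,X\Gamma-\Gamma\,X\Lambda)=c\,X\Gamma. \tag{11}$$

If some $X\Gamma$ is not identically zero, we have the rational case.

Otherwise $H$ and $\Gamma$ are polynomials in one polynomial $G$. By (9), we can normalize $G$ to tend to $+\infty$ and have minimum zero. The polynomial $\nabla G\cdot D\nabla G=\Gamma/(dH/dG)^2$ lies in $\mathbb R(G)$. It has degree less than $2\deg G$ and vanishes at the minimum. Consequently

$$\nabla G\cdot D\nabla G=aG, \tag{12}$$

and $a\ne0$ because $G$ grows along the forced subspace.

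On each affine space parallel to the forced subspace, $G$ has a minimum, and (12) makes that minimum zero. The zero set of $G$ is bounded, so there can be no unforced directions. The left side of (12) then has degree exactly $2\deg G-2$. Hence $G$ is quadratic, and (12) makes it proportional to $\rho$. This proves the alternative.

In the rational case, $H$ and $\psi(H)$ generate a field $\mathbb R(G)$. Therefore $\nabla\Phi=\chi(G)\nabla G$ with $\chi$ rational. Separating the polynomial part of $\chi$ gives (7).

In the radial case, $y_0$ is the mean of $P$ and so vanishes. Then $P$ is even. The term $B\cdot\nabla P$ in (3) is odd and the others are even, so the two parts vanish separately. The even part is the equation of the linear Langevin process, whose stationary PDF is the Gaussian in (6). The odd part gives the first relation of (6). Result I is established.

The failure of a polynomial Gibbs ensemble appears at finite order in the moments. Let $H$ have degree $m>2$, and let $e^{-H}$ have finite moments. The residual $\mathcal R=e^HL^*e^{-H}$ is a polynomial of degree at most $2m-2$, and it is nonzero by Result I. For a flow started in this ensemble, integration by parts gives

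$$\frac{d\langle\mathcal R\rangle}{dt}\Big|_{t=0}=\langle\mathcal R^2\rangle>0. \tag{13}$$

The quartic ensemble constructed above thus has the exact cascade, but one of its moments of order at most six is not stationary.

## 6. Several Energies and Fluctuating Temperatures

In this section and the next, the forcing is large-scale. Write $y=(x,z)$, with $x$ in the forced subspace and $z$ in its orthogonal complement, and put $\gamma=\nu k_0^2$.

A single solenoidal mode does not advect itself, so $b(Re)=-\gamma Re$. The gradient at $Re$ of a translation-invariant function is fixed by every translation that fixes $e$. It therefore contains only integer multiples of $\mathbf k_0$ and has no $x$ component. On this ray, (5) reduces to the exact relation

$$D\!:\!\nabla^2\Phi(Re)=c-\gamma R\,\frac{d}{dR}\Phi(Re). \tag{14}$$

By (4), the derivative on the right is at least $\lambda R$ along some sequence $R_n\to\infty$. At the points $x=0$, $z_n=R_ne$, we then have

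$$\nabla_x\Phi=0,\qquad D\!:\!\nabla^2\Phi\le c-\gamma\lambda R_n^2\to-\infty. \tag{15}$$

For large $n$, $P$ has a strict local minimum at these points along some forced direction. In particular, the sets $\{P\ge\text{const}\}$ cannot all be convex.

**Result II.** *With large-scale forcing, $P$ is not of the form $F(H_1,\dots,H_J)$, for any $J$, under the following conditions. The functions are twice continuously differentiable, $F$ is nonincreasing in each argument, and each $H_j$ is translation invariant and satisfies, for large $R$,*

$$D\!:\!\nabla^2H_j(Re)+\tfrac12\gamma R\,\frac{d}{dR}H_j(Re)\ge0. \tag{16}$$

Condition (16) holds for every invariant convex energy, since a translation takes $e$ to $-e$. It holds for every polynomial whose leading form is positive at $e$, whatever its lower-order couplings. It also holds for every function of $z$ alone that is eventually nondecreasing along the ray. The admissible $F$ include averages of $\exp(-\sum\beta_jH_j)$ over correlated, positive inverse temperatures.

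For the proof, put $p(R)=P(Re)$. Since $\nabla_xH_j=0$ on the ray and $\partial_jF\le0$,

$$D\!:\!\nabla^2P=\sum_j(\partial_jF)\,D\!:\!\nabla^2H_j\le-\tfrac12\gamma Rp'.$$

Equation (3) then gives $\frac12\gamma Rp'+cp\ge0$. Hence $p\ge\text{const}\times R^{-2c/\gamma}$ for large $R$, contrary to (4).

## 7. Unrestricted Dependence on the Unforced Modes

Intermittency might be thought to require an energy that is not polynomial in the small scales. That freedom does not help.

**Result III.** *Let the forcing be large-scale. Let $H(x,z)$ be a polynomial in $x$, of bounded degree, whose coefficients are arbitrary continuously differentiable functions of $z$. Then $P\ne F(H)$ for every function $F$.*

Suppose that $P=F(H)$. We shall show that $\Phi$ has a positive definite $x$ Hessian at $(0,z_n)$ for large $n$, in conflict with (15).

The argument for (9) still applies. Restriction to a line in $x$ shows that $F(t)$ is smooth for large $t$. Also $\min_xH(x,z_n)\to\infty$. For large $n$, (10) therefore holds for all $x$ at $z=z_n$, with $H$, $\Gamma$ and $\Lambda$ polynomial in $x$. The proof of the alternative in Sec. 5 applies unchanged in the variables $x$.

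The first step is to show that $\psi(H(x,z_n))$ is rational in $x$ for all large $n$, even in the radial case. In that case $H=g_n(\rho)$, with $\rho=(x-x_n)\cdot D^{-1}(x-x_n)$. By (10), $\Lambda$ depends only on $\rho$ on a shell where $\psi\ne0$, so it is a polynomial in $\rho$. Let $\rho_n(t)$ be the large positive root of $g_n(\rho)=t$. For large $t$,

$$(\psi^2-\psi')\Gamma_n-\psi\Lambda_n+c=0,\qquad \Gamma_n(t)=4\rho_n\,g_n'(\rho_n)^2, \tag{17}$$

where $\Gamma_n$ and $\Lambda_n$ belong to the field $\mathbb R(\rho_n)$.

The function $\Gamma_n$ determines $g_n$. Indeed $d\sqrt{\rho_n}/dt=\Gamma_n^{-1/2}$, so $\Gamma_n=\Gamma_l$ implies $g_n(\sigma^2)=g_l((\sigma+\mu)^2)$ for a constant $\mu$. The second-highest power of $\sigma$ forces $\mu=0$. Since $g_n(0)\to\infty$, any one function can occur as $\Gamma_n$ for only finitely many $n$.

Assume that $\psi\notin\mathbb R(\rho_n)$ for infinitely many radial $n$. Two equations (17) with $\Gamma_n\ne\Gamma_l$ give

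$$\psi\,(\Lambda_n\Gamma_l-\Lambda_l\Gamma_n)=c\,(\Gamma_l-\Gamma_n),$$

so $\psi$ is algebraic for large $t$. For each of these $n$, it has an algebraic conjugate $\tilde\psi\ne\psi$ over $\mathbb R(\rho_n)$. Conjugation commutes with $d/dt$, so $\tilde\psi$ also obeys (17). Elimination of $\Lambda_n$ gives

$$\Gamma_n\left[(\psi^2-\psi')\tilde\psi-(\tilde\psi^2-\tilde\psi')\psi\right]=c\,(\psi-\tilde\psi)\ne0.$$

But $\psi$ has only finitely many conjugates over $\mathbb R(t)$. Only finitely many functions $\Gamma_n$ are then possible, which is a contradiction.

For every large $n$, therefore, $\psi(H(x,z_n))$ is rational at large $|x|$. Restriction to a line shows that $\psi$ is algebraic, and hence analytic, on some interval $(t_1,\infty)$. Once $\min_xH(x,z_n)>t_1$, the rational formula holds for all $x$ by analytic continuation.

The second step fixes the growth of $\psi$. For each large $n$, the substitution $t=H(x,z_n)$ embeds the field $\mathbb R(t,\psi(t))$ in $\mathbb R(x)$. The theorem of Gordan and Noether, applied for one $n$, shows that this field is $\mathbb R(s)$ with $t=g(s)$ and $g$ a polynomial. For every large $n$, the image $G_n$ of $s$ satisfies $g(G_n)=H(x,z_n)$. It can have no denominator and so is a polynomial. Thus

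$$\nabla_x\Phi(x,z_n)=\chi(G_n)\nabla_xG_n, \tag{18}$$

where the rational function $\chi$ is independent of $n$.

Let $\theta$ be a primitive of the polynomial part of $\chi$. Then $\Phi(x,z_n)=\theta(G_n)+O(\ln|x|)$. By (4), $\theta(G_n)$ has positive even degree. With $\alpha=\deg\theta/\deg g>0$, we obtain

$$\psi(t)\sim\kappa t^{\alpha-1},\qquad \psi'/\psi=O(1/t),\qquad \kappa>0.$$

If $d$ is the largest degree of $H$ in $x$ over all $z$, then

$$2\le\deg\theta(G_n)\le\alpha d. \tag{19}$$

The third step is to show that $\alpha d<4$. Let $H_d$ be the part of $H$ of degree $d$ in $x$. It is nonnegative by (9). Choose any $(\xi,z)$ with $H_d(\xi,z)>0$, put $x=\sigma\xi$ in (10), and divide by $\psi$. As $\sigma\to\infty$,

$$\kappa H_d^{\alpha-1}\,(\nabla_\xi H_d\cdot D\nabla_\xi H_d)\,\sigma^{\alpha d+d-2}[1+o(1)]=-\sigma^{d+2}\,w\cdot\nabla_zH_d+O(\sigma^{d+1}), \tag{20}$$

where $w$ is the $z$ component of $B(y)$ at $y=(\xi,0)$. Euler's identity and the Schwarz inequality give

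$$\nabla_\xi H_d\cdot D\nabla_\xi H_d\ge d^2H_d^2/(\xi\cdot D^{-1}\xi)>0.$$

Hence $\alpha d\le4$. If $\alpha d=4$, then (20) shows that $f(\tau)=H_d(\xi,z-\tau w)$ obeys

$$\frac{df}{d\tau}\ge\frac{\kappa d^2}{\xi\cdot D^{-1}\xi}\,f^{1+\alpha}$$

wherever it is positive. It starts positive and so diverges at finite $\tau$. This is impossible, because the coefficients of $H$ are finite for every $z$.

By (19), $\theta(G_n)$ therefore has degree two. The polynomial $G_n$ cannot be linear, since $H\to\infty$ in all directions of a space of dimension at least two. So $G_n$ is quadratic and $\theta$ is linear. It follows that $\chi$ has a finite nonzero limit $\chi_\infty$, and that $\chi_\infty G_n$ has a positive definite Hessian.

By (9), $|G_n(0)|\to\infty$, so $\chi(G_n(0))$ eventually has the sign of $\chi_\infty$. Equations (15) and (18) give $\nabla_xG_n(0)=0$. Then

$$\nabla_x^2\Phi(0,z_n)=\chi(G_n(0))\,\nabla_x^2G_n$$

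is positive definite. This contradicts (15) and establishes Result III.

## 8. Velocity Differences and Other Linear Observables

The fits in [3] concern velocity differences rather than the whole flow, and integration over the other modes could conceivably produce a Tsallis form. Let $\ell(y)\in\mathbb R^N$ be a finite set of linear observables. The forcing is again any homogeneous forcing.

We also allow $k_{\max}\to\infty$, with $\nu$ fixed and a fixed force on finitely many modes. In that case $\ell$ must be continuous in the energy norm. Wavelet amplitudes and differences of a filtered velocity qualify.

**Result IV.** *Let $\mu$ be the stationary distribution of $\ell(y)$, or any weak limit of these distributions as $k_{\max}\to\infty$. If $\mu$ has a density proportional to $T_q(H)$ with $H$ polynomial, then $q=1$ and $\mu$ is a centered Gaussian.*

No skewed PDF of a velocity difference can therefore have this form. The proof uses two tail estimates. For $\beta=\nu/(4\|D\|)$,

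$$Le^{\beta|y|^2}\le\left(2\beta\operatorname{tr}D-\beta\nu|y|^2\right)e^{\beta|y|^2}\le C-e^{\beta|y|^2}.$$

Hence $\langle e^{\beta|y|^2}\rangle\le C$ uniformly in $k_{\max}$. Weak limits exist, have zero mean, and have tails no heavier than Gaussian.

In the other direction, for every closed ball $O\subset\mathbb R^N$ of positive radius there is a constant $C_O$ such that

$$\mu(RO)\ge\tfrac14\exp(-C_OR^3) \tag{21}$$

for all large $R$. The cubic exponent was found by Falkovich and Lebedev [16] from an instanton argument for the one-point velocity. The bound can be proved as follows.

First fix the cutoff. Since $\mu$ has a density, $\ell$ maps $V$ onto $\mathbb R^N$. By Sec. 4 there are a time $\tau$ and a bounded control $h$ for which

$$dU/dt=B(U)+\sqrt{2D}\,h,\qquad U(0)=0,$$

has $\ell(U(\tau))$ in the interior of $O$. If $y$ is the stationary process, then $\hat y(t)=y(t/R)/R$ obeys

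$$d\hat y=[B(\hat y)-R^{-1}A\hat y]\,dt+R^{-3/2}\sqrt{2D}\,d\hat W.$$

Shift the Wiener process $\hat W$ by $R^{3/2}\int h\,dt$, and put $\delta=\hat y-U$. Incompressibility bounds $\delta\cdot[B(U+\delta)-B(U)]$ by $|\delta|^2$ times the maximum velocity gradient of $U$. Itô's formula and Gronwall's inequality then give $\langle|\delta(\tau)|^2\rangle\le C/R^2$ under the shifted law.

For large $R$, the event $\ell(\hat y(\tau))\in O$ thus has shifted probability at least $1/2$. The Cameron-Martin density of the shift has mean square $\exp(R^3\int|h|^2dt)$. The Schwarz inequality gives (21).

To remove the cutoff, let $V_\infty$ be the smallest space of trigonometric polynomials that contains the forced subspace and is closed under the untruncated $B$. It is translation invariant, so it is preserved by Fourier projection and contains every truncated phase space. Hence $\ell(V_\infty)=\mathbb R^N$.

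Smooth Euler solutions exist for a short time and depend continuously on their data [17]. The solution starting at $y+\sigma w$ equals $y+\sigma w+tB(w)+O(1/\sigma)$ at time $t/\sigma^2$, in every Sobolev norm. The control argument of Sec. 4 therefore applies to $V_\infty$, as in [18], and supplies a smooth untruncated $U$.

Use the Fourier projection of $U$ in the estimate above. Its derivatives are bounded uniformly in $k_{\max}$, and it satisfies the truncated controlled equation with an error that tends to zero in the energy norm. Thus $\langle|\delta(\tau)|^2\rangle\le C/R^2+o(1)$ as $k_{\max}\to\infty$, uniformly in $R\ge1$. So (21) holds uniformly for large cutoffs, and it passes to weak limits because $RO$ is closed.

Now suppose $q\ne1$. The polynomial $1+(q-1)H$ is nonconstant, since the density is normalizable. If its leading form were negative on some ball $O$, then $\mu(RO)$ would vanish for large $R$, contrary to (21). The leading form is therefore positive on some ball. On the dilations of that ball the density is bounded below by a power of $R$, contrary to the Gaussian moment bound.

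Hence $q=1$. Normalizability makes the leading form of $H$ nonnegative, and so of even degree $m\ge2$. On a ball where that form is positive, $\mu(RO)\le\exp(-\text{const}\times R^m)$ for large $R$. Then (21) requires $m=2$, which establishes Result IV.

## 9. Concluding Remarks

The objection in [1] is that equilibrium ensembles lack triad correlations. Those correlations can be supplied exactly by a quartic energy, but the resulting ensemble is not stationary. Among all functions of all polynomial energies, only the Gaussian absolute equilibria are stationary, and they have no cascade.

With large-scale forcing there is a further obstruction. Equation (14) forces valleys in the PDF along the axes of unforced modes. These exclude ensembles with many fluctuating temperatures under condition (16), and they exclude the energies of Sec. 7 however the small scales enter.

The results concern exact stationary distributions under white-in-time forcing. They do not limit the accuracy of a fit over a finite range of amplitudes. Results I–III refer to the truncated system, where a phase-space density is defined. Whether the stationary PDF could have a closed form outside the classes considered here is not settled.

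## References

[1] T. Gotoh and R. H. Kraichnan, Physica D 193 (2004) 231.

[2] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[3] C. Beck, Physica A 277 (2000) 115; C. Beck, G. S. Lewis and H. L. Swinney, Phys. Rev. E 63 (2001) 035303.

[4] C. Beck and E. G. D. Cohen, Physica A 322 (2003) 267.

[5] L. Squillante, S. M. Soares, C. Tsallis and M. de Souza, arXiv:2604.24783.

[6] Y. Zhao, D. Zhou and H. Zhang, arXiv:2610.07449.

[7] S. F. Edwards, J. Fluid Mech. 18 (1964) 239.

[8] A. Alexakis and M.-E. Brachet, J. Fluid Mech. 884 (2020) A33.

[9] S. Liang, arXiv:2612.45055.

[10] H. Lee and G. Trutnau, arXiv:2605.25715.

[11] M. Romito, J. Stat. Phys. 114 (2004) 155; D. P. Herzog and J. C. Mattingly, Nonlinearity 28 (2015) 2823.

[12] J. Bedrossian and K. Liss, arXiv:2007.13297.

[13] V. Jurdjevic and I. Kupka, Math. Ann. 272 (1985) 361; A. A. Agrachev and A. V. Sarychev, J. Math. Fluid Mech. 7 (2005) 108.

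[14] L. Hörmander, Acta Math. 119 (1967) 147.

[15] A. Schinzel, *Polynomials with Special Regard to Reducibility* (Cambridge University Press, Cambridge, 2000), Chap. 1.

[16] G. Falkovich and V. Lebedev, Phys. Rev. Lett. 79 (1997) 4159.

[17] D. G. Ebin and J. Marsden, Ann. of Math. 92 (1970) 102.

[18] H. Nersisyan, ESAIM Control Optim. Calc. Var. 16 (2010) 677; N. E. Glatt-Holtz, D. P. Herzog and J. C. Mattingly, Ann. PDE 4 (2018) 16.
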